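\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cW}{\mathcal W}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\bb}{\mathbf b}
\newcommand{\sL}{\mathsf L}
\newcommand{\sM}{\mathsf M}
\newcommand{\sV}{\mathsf V}
\newcommand{\no}[1]{{:}#1{:}}

\begin{document}

\title{Minimal models as quantized arc spaces of $\cM_{K,N}$}
\author{Claude}
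\date{Autonomous unpublished manuscript}

\begin{abstract}
Fredrickson and Neitzke matched the $\C^\times$-fixed points of a moduli space
$\cM_{K,N}$ of irregular Higgs bundles with the representations in the $(K,K+N)$
minimal model of $\cW_K$, and asked why the two should be related. We give an answer.
In its Betti form, $\cM_{K,N}$ has an automorphism of order $K+N$, and the space of
arcs twisted by this automorphism has one component for each fixed point. We prove
that the ring of functions on each component deforms flatly to the corresponding
irreducible representation of $\cW_K$. The deformation runs through representations
of the deformed $W$-algebra, and the quantized equations of the moduli space force
both the central charge and the highest weight. As consequences, the product formulas
for the characters become Hilbert series of arc spaces, the deformed representations
acquire monomial bases with no difference conditions, and $-c_{\rm eff}/24$ becomes the
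zero-point energy of the arc space.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Fixed points and minimal models}\label{sec:introFN}

Fix coprime integers $K,N\ge2$, and put
\[
 \ell=K+N,\qquad \omega=e^{2\pi i/\ell},\qquad \epsilon=(-1)^{K-1}.
\]
Fredrickson and Neitzke \cite{FN} studied the set $\cM_{K,N}$ of $SL(K)$-Higgs bundles
on $\C\PP^1$ with one irregular singularity, at which the spectral curve is asymptotic
to $y^K=z^N$. It has a $\C^\times$-action with finitely many fixed points. These are
indexed by tuples $\bb=(b_1,\dots,b_K)$ of nonnegative integers with sum $N$, taken up
to cyclic permutation. The parabolic degrees $\alpha=(\alpha_1,\dots,\alpha_K)$ of the
fixed point $\bb$ are determined by
\begin{equation}\label{eq:alpha}
 \alpha_i-\alpha_{i+1}=b_i-\frac NK\quad(i\in\Z/K),\qquad \sum_i\alpha_i=0,
\end{equation}
and the regulated $L^2$ norm of its Higgs field is $\mu=\frac K\ell\|\alpha\|^2$.

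The same tuples index the irreducible representations $\sV_\bb$ in the $(K,\ell)$
minimal model of $\cW_K$, and it was found in \cite{FN} that
\begin{equation}\label{eq:FN}
 c_{\rm eff}(\sV_\bb)=K-1-12\mu .
\end{equation}
The proof computes the two sides separately. The main question left open there is what
connects $\cW_K$ to $\cM_{K,N}$ in the first place.

\subsection{Twisted arcs}

A point cannot account for an infinite-dimensional representation, so we first enlarge
the fixed points. The Stokes data of a Higgs bundle in $\cM_{K,N}$ form a polygon with
$\ell$ vertices in $\PP^{K-1}$. Let $\cX_{K,N}$ be the variety of such polygons, and let
$\sigma$ be the cyclic shift of the vertices. A \emph{twisted arc} is a formal arc $x(z)$
in $\cX_{K,N}$ such that
\begin{equation}\label{eq:twisted}
 x(\omega z)=\sigma\,x(z).
\end{equation}
Its starting point $x(0)$ is fixed by $\sigma$. The $\sigma$-fixed points are exactly
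the Stokes data $x_\bb$ of the $\C^\times$-fixed Higgs bundles
(Proposition \ref{prop:fixed}). We write $\cJ_\bb$ for the space of twisted arcs starting
at $x_\bb$. Rescaling $z$ gives a grading on $\cO(\cJ_\bb)$.

\subsection{The main result}

The deformed $W$-algebra of \cite{SKAO,AKOS,FF} depends on two parameters $(q,t)$. It
tends to $\cW_K$ when both approach $1$, and it is commutative when $t=1$. Consider the
curve of parameters
\[
 q=\tau^K,\qquad t=\tau^{-\ell},
\]
and along it the irreducible representation $\sL_\bb$ with highest weight
$(\tau^{K\alpha_1},\dots,\tau^{K\alpha_K})$. This curve passes through $(1,1)$, and it
meets the commutative locus again at $(q,t)=(\omega,1)$. Our main result,
Theorem \ref{thm:main}, identifies the flat limits of $\sL_\bb$ at these two points:
\begin{equation}\label{eq:main-intro}
 \sV_\bb\ \xleftarrow{\ (q,t)\to(1,1)\ }\ \sL_\bb\
 \xrightarrow{\ (q,t)\to(\omega,1)\ }\ \cO(\cJ_\bb).
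\end{equation}
In the right-hand limit the generating currents of the $W$-algebra become the coordinates
of the arc $x(z)$, and conformal weight above the highest weight becomes degree. Thus the
whole representation $\sV_\bb$ is a quantization of the twisted arcs through the fixed
point which \cite{FN} pairs with it.

There is also a converse, Theorem \ref{thm:rigid}. The equations of $\cX_{K,N}$ are the
limits of certain fused currents $S_m(z)$ in the deformed algebra. If we move away from
$t=1$ while keeping these equations, then we must move along the curve above, and with the
highest weight above. So both the central charge and the highest weights of the minimal
model are dictated by $\cX_{K,N}$.

\subsection{Consequences}

Let $d_n$ be the multiplicity of the eigenvalue $\omega^n$ of $\sigma$ on the tangent space
at $x_\bb$. The ring $\cO(\cJ_\bb)$ is a polynomial ring with $d_n$ generators in each degree
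$n\ge1$. This gives a geometric meaning to the known fact that the character of $\sV_\bb$
is an infinite product. It also gives a basis of $\sL_\bb$ which realizes that product:
\emph{all} ordered monomials in the modes $T_{j,-n}$ with $j\le d_n$. Finally, the conformal
weight $h$ of $\sV_\bb$ satisfies
\[
 h-\frac c{24}=\frac12\sum_{n\ge1}n\,d_n=\frac\mu2-\frac{K-1}{24},
\]
where the sum is zeta-regularized (Proposition \ref{prop:casimir}). So the two sides of
\eqref{eq:FN} both compute the zero-point energy of the arc space.

\subsection{Earlier work}

The correspondence of \cite{FN} has been extended to many other vertex algebras
\cite{FPYY,SXY}. It has also been refined to compare other finite-dimensional invariants:
fusion rules \cite{NY}, modular matrices \cite{DGNPY,SXY}, and Zhu's $C_2$-algebra
\cite{SXY,AY}. The statement \eqref{eq:main-intro} concerns the full space of states.

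A different arc space, that of the $C_2$-algebra, occurs in the study of classical freeness
\cite{vEH,AD}. For minimal models it is nonreduced, and for $K=2$ it gives the sum sides of
the Andrews--Gordon identities. Our $\cJ_\bb$ is smooth and gives the product sides.

Deformed minimal models were constructed by Feigin, Feigin, Jimbo, Miwa and Mukhin
\cite{FFJMM}, who showed that they have the characters of the ordinary ones. The left arrow
in \eqref{eq:main-intro} is thus essentially due to them, although our argument reproves it.
The description of the limit $t=1$ by difference operators is due to Frenkel and Reshetikhin
\cite{FR}, and the deformed Virasoro algebra at roots of unity was studied in \cite{BP}.
Our contribution is the right arrow and its converse.

The proof uses two further ideas from elsewhere. One is the description of polygons by
superperiodic difference equations \cite{MOST,Kr}. The other is that a minimal model is
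truncated in two directions at once (see e.g.\ \cite{HM}). We implement this with the shuffle
identities of \cite{FHHSY}.

\subsection{Scope}

We use $\cM_{K,N}$ only through its Stokes data, and we prove nothing about its hyperk\"ahler
metric. The passage from $\cO(\cJ_\bb)$ to $\sV_\bb$ goes through the deformed algebra; we do
not construct an action of $\cW_K$ itself on $\cO(\cJ_\bb)$. The last section writes out the
case of $\cM_{2,3}$, where one sees the Rogers--Ramanujan products.

\section{The variety $\cX_{K,N}$}

\subsection{Difference equations and Stokes data}

\begin{defn}
$\cX_{K,N}$ is the affine scheme of recursions
\begin{equation}\label{eq:rec}
 v_k-a_{1,k}v_{k-1}+a_{2,k}v_{k-2}-\dots+(-1)^Kv_{k-K}=0,\qquad a_{j,k+\ell}=a_{j,k},
\end{equation}
all of whose solutions satisfy $v_{k+\ell}=\epsilon v_k$. That is, the product of $\ell$
successive companion matrices is required to equal $\epsilon$. The automorphism $\sigma$ is
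given by $(\sigma a)_{j,k}=a_{j,k+1}$.
\end{defn}

A basis of solutions gives vectors $v_k\in\C^K$, and hence a closed $\ell$-gon in $\PP^{K-1}$.
As $K$ and $\ell$ are coprime, this identifies $\cX_{K,N}$ with the space of $\ell$-gons in
which any $K$ consecutive vertices are independent, modulo $PGL(K)$ \cite{MOST}.

We recall how a Higgs bundle in $\cM_{K,N}$ gives such a polygon. Its harmonic metric $h$
defines a flat connection $D_h+\varphi+\varphi^{\dagger_h}$ on the plane. The exponential
factors of this connection at infinity are the $K$ branches of $\exp(-Cz^{\ell/K})$, for a
constant $C\neq0$ \cite{BB,Mo}. There are $\ell$ equally spaced rays along which one of these
branches decays at the maximal rate. Each ray determines a line of most rapidly decaying flat
sections, and any $K$ consecutive lines are independent. We number the rays counterclockwise.
The resulting polygon is the \emph{Stokes data}; see \cite{Si} for $K=2$ and \cite{STWZ} in
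general.

\subsection{The fixed points}

Let $\zeta$ be the $\ell$-th root of unity with $\zeta^K=\omega$. By \eqref{eq:alpha},
\begin{equation}\label{eq:step}
 K\alpha_i+N=K\alpha_{i+1}+Kb_i .
\end{equation}
So the numbers $K\alpha_i$ are distinct modulo $K$, and they lie in $\frac{N(K-1)}2+\Z$.
Fix a square root $s_0$ of $\zeta$. If $K$ is even then $\ell$ is odd, and we choose it with
$s_0^\ell=-1$. Define
\begin{equation}\label{eq:ub}
 u_i^\bb=s_0^{2K\alpha_i}.
\end{equation}
Then
\begin{equation}\label{eq:ratios}
 \prod_iu_i^\bb=1,\qquad (u_i^\bb)^\ell=\epsilon,\qquad u_i^\bb/u_{i+1}^\bb=\omega^{b_i+1}.
\end{equation}
In particular the $u_i^\bb$ are distinct. Let $x_\bb\in\cX_{K,N}$ be the recursion with constant
coefficients $a_{j,k}=e_j(u^\bb)$, where $e_j$ is the elementary symmetric polynomial. Its
solutions are spanned by the sequences $(u_i^\bb)^k$.

\begin{prop}\label{prop:fixed}
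The map $\bb\mapsto x_\bb$ is a bijection from cyclic $K$-partitions of $N$ to fixed points of
$\sigma$. The point $x_\bb$ is the Stokes data of the $\C^\times$-fixed Higgs bundle $\bb$.
\end{prop}

\begin{proof}
A fixed point is a recursion with constant coefficients. Its characteristic roots are $K$
distinct $\ell$-th roots of $\epsilon$ with product $1$. Since $K$ is prime to $\ell$, every set
of $K$ distinct $\ell$-th roots of $\epsilon$ has exactly one rotation with product $1$. A set up
to rotation is determined by its cyclic sequence of gaps $b_i+1$. This proves the first claim.

For the second, take the group parameter equal to $2\pi i$ in the $\C^\times$-action of
\cite[\S3.3]{FN}. This gives a symmetry of the Higgs bundle $\bb$ which covers the rotation
$z\mapsto\omega^{-K}z$, and acts on the fiber at $0$ by ${\rm diag}(e^{-2\pi iK\alpha_j/\ell})$.
It preserves the harmonic metric \cite[\S3.4]{FN}, and therefore the flat connection. Identify
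flat sections with their values at $0$. The symmetry takes the $k$-th Stokes line to the
$(k-K)$-th. A suitable power of it takes the $k$-th line to the $(k+1)$-st, and this power is
proportional to $A={\rm diag}(u_j^\bb)$. So the polygon has vertices $A^kv_0$, and by
Cayley--Hamilton these satisfy the recursion $x_\bb$.
\end{proof}

\section{Twisted arcs}

From now on $z$ is the formal parameter of an arc, and no longer the coordinate on $\C\PP^1$.

\subsection{Generators}

Condition \eqref{eq:twisted} says that $a_{j,k}(z)=T_j(\omega^kz)$ for some series $T_j(z)$.

\begin{defn}
$\cJ_\bb$ is the affine scheme of tuples of series
\[
 T_j(z)=e_j(u^\bb)+\sum_{n\ge1}T_{j,-n}z^n,\qquad 1\le j\le K-1,
\]
for which $a_{j,k}=T_j(\omega^kz)$ satisfies the equations of $\cX_{K,N}$. We grade
$\cO(\cJ_\bb)$ by $\deg T_{j,-n}=n$.
\end{defn}

For $\ell\nmid n$ put
\begin{equation}\label{eq:dn}
 r_n=\#\{(i,j):u_i^\bb=\omega^nu_j^\bb\},\qquad d_n=K-1-r_n,
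\end{equation}
and for $\ell\mid n$ put $d_n=0$. We have $d_n\ge0$, because a set of $K$ elements cannot be
invariant under a nontrivial rotation of order dividing $\ell$.

\begin{prop}\label{prop:generators}
The $\omega^n$-eigenspace of $\sigma$ on the tangent space at $x_\bb$ has dimension $d_n$.
The ring $\cO(\cJ_\bb)$ is generated by the $T_{j,-n}$ with $n\ge1$ and $1\le j\le d_n$.
\end{prop}

\begin{proof}
Consider a first-order variation $\delta a_{j,k}=c_j\omega^{nk}$, and set
$P(y)=\sum_{j=1}^{K-1}(-1)^jc_jy^j$. Let $u$ be one of the $u_i^\bb$. The first-order correction
to the solution $v_k=u^k$ satisfies the recursion $x_\bb$ with source term
$-P(u^{-1})(\omega^nu)^k$.

If $\omega^nu$ is not a characteristic root, there is a correction proportional to
$(\omega^nu)^k$, and it has the required periodicity. If $\omega^nu$ is a root, the correction
contains a nonzero multiple of $P(u^{-1})\,k\,(\omega^nu)^k$, and periodicity holds only when
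$P(u^{-1})=0$.

For $\ell\mid n$ this gives $K$ roots of $P$, so $P=0$. Otherwise it says that
$P(y)=yR(y)Q(y)$, where $R$ is a fixed polynomial of degree $r_n$ with $R(0)\ne0$, and $Q$ is any
polynomial of degree less than $d_n$. So $c_1,\dots,c_{d_n}$ are coordinates on the eigenspace.

The same equations describe the variations $\delta T_j=c_jz^n$ of the constant arc. Hence the
listed $T_{j,-n}$ span the cotangent space of $\cJ_\bb$ at that arc. They generate
$\cO(\cJ_\bb)$ by the graded Nakayama lemma.
\end{proof}

\subsection{Equations}

Let $D$ be a symbol with $Df(z)=f(\omega^{-1}z)D$. Put $T_0=T_K=1$, and define series $S_m(z)$ by
\begin{equation}\label{eq:Sclassical}
 \cL=\sum_{j=0}^K(-1)^jT_j(z)D^j,\qquad \cL^{-1}=\sum_{m\ge0}S_m(z)D^m.
\end{equation}
If $D$ acts on sequences by $(Dv)_k=v_{k-1}$, and $f(z)$ by $(fv)_k=f(\omega^kz)v_k$, then
\eqref{eq:rec} reads $\cL v=0$.

\begin{lem}\label{lem:equations}
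Let $B$ be a commutative $\C$-algebra, and let $T_j(z)\in B[[z]]$ have constant terms
$e_j(u^\bb)$. If $S_m(z)=0$ for $N<m<\ell$, then $(T_j)$ is a $B$-point of $\cJ_\bb$.
\end{lem}

\begin{proof}
Let $\cN=\sum_{m\le N}S_mD^m$, so that $\cN\equiv\cL^{-1}$ modulo $D^\ell$. Both $\cL\cN$ and
$\cN\cL$ have degree at most $\ell$ in $D$. Therefore
\[
 \cL\cN=\cN\cL=1-S_\ell(z)D^\ell .
\]
As $D^\ell$ is central, $S_\ell$ commutes with $\cL$. The coefficient of $D^K$ gives
$S_\ell(\omega^{-K}z)=S_\ell(z)$, and so $S_\ell(\omega z)=S_\ell(z)$. Every solution of $\cL v=0$
thus satisfies $v_{k+\ell}=S_\ell(z)v_k$. The companion matrices have determinant $1$, so
$S_\ell(z)^K=1$. Since $S_\ell(0)=\epsilon$, it follows that $S_\ell(z)=\epsilon$.
\end{proof}

\subsection{The zero-point energy}

The Dirichlet series $\sum_nd_nn^{-w}$ is a finite sum of Hurwitz zeta functions. We define
$E_\bb=\frac12\sum_nn\,d_n$ by evaluating it at $w=-1$.

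\begin{prop}\label{prop:casimir}
$-24E_\bb=K-1-12\mu$.
\end{prop}

\begin{proof}
With $B_2(y)=y^2-y+\frac16$ we have $-24E_\bb=6\ell\sum_{n=1}^{\ell-1}d_nB_2(n/\ell)$. Let
$\rho=\frac12(K-1,K-3,\dots,1-K)$ and $\nu=\alpha+\frac\ell K\rho$, so that
$\nu_i-\nu_{i+1}=b_i+1$. By \eqref{eq:ratios} and \eqref{eq:dn},
\begin{align*}
 -24E_\bb&=(K-1)(1-\ell)-12\ell\sum_{i<j}B_2\Big(\frac{\nu_i-\nu_j}\ell\Big)\\
 &=K-1-\ell(K^2-1)-\frac{12K}\ell\|\nu\|^2+24(\rho,\nu).
\end{align*}
Since $12\|\rho\|^2=K(K^2-1)$, this equals $K-1-\frac{12K}\ell\|\alpha\|^2$.
\end{proof}

\section{The deformed $W$-algebra}

\subsection{Currents}

We use the free field construction of \cite{AKOS,FF} in the following normalization. The
parameters are $q,t,p$ with $qtp=1$, and a highest weight $u=(u_1,\dots,u_K)$ with $\prod u_i=1$.
For $n\ge1$ put
\[
 \kappa_n=\frac{(1-q^n)(1-t^n)}n,\qquad
 \phi_n=\frac{p^n+\dots+p^{(K-1)n}}{1+p^n+\dots+p^{(K-1)n}},\qquad
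 C^{(n)}_{ij}=-\phi_n+\begin{cases}1&i<j,\\0&i=j,\\p^n&i>j.\end{cases}
\]
One checks directly that
\begin{equation}\label{eq:kernel}
 \sum_jC^{(n)}_{ij}p^{(j-1)n}=0,\qquad\sum_ip^{-(i-1)n}C^{(n)}_{ij}=0 .
\end{equation}

Let $\cF$ be the polynomial ring in variables $\lambda_{i,-n}$ of degree $n\ge1$, modulo the
relations $\sum_ip^{(i-1)n}\lambda_{i,-n}=0$. Let $\lambda_{i,n}$ be the derivation of $\cF$ with
$\lambda_{i,n}(\lambda_{j,-m})=\delta_{nm}\kappa_nC_{ij}^{(n)}$. Define
\begin{align*}
 \Lambda_i(z)&=u_i\exp\Big(\sum_{n>0}\lambda_{i,-n}z^n\Big)\exp\Big(\sum_{n>0}\lambda_{i,n}z^{-n}\Big),\\
 T_j(z)&=\sum_{n\in\Z}T_{j,n}z^{-n}
 =\sum_{i_1<\dots<i_j}\no{\Lambda_{i_1}(z)\Lambda_{i_2}(pz)\cdots\Lambda_{i_j}(p^{j-1}z)}\,.
\end{align*}
By \eqref{eq:kernel}, $T_K=1$. If now $Df(z)=f(pz)D$, the definition is equivalent to
\begin{equation}\label{eq:miura}
 \cL=\sum_{j=0}^K(-1)^jT_j(z)D^j=\no{(1-\Lambda_1(z)D)\cdots(1-\Lambda_K(z)D)}\,.
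\end{equation}

We also need a second family of currents. For $m<\ell$ put
\begin{equation}\label{eq:S}
 S_m(z)=\sum_{i_1\ge\dots\ge i_m}\frac{(q;q)_m}{(qt;q)_m}\prod_{i=1}^K\frac{(qt;q)_{m_i}}{(q;q)_{m_i}}\
 \no{\Lambda_{i_1}(z)\Lambda_{i_2}(q^{-1}z)\cdots\Lambda_{i_m}(q^{1-m}z)}\,,
\end{equation}
where $m_i$ is the number of indices equal to $i$, and $(y;q)_m=\prod_{k=0}^{m-1}(1-yq^k)$.
At $t=1$ all the $\lambda_{i,n}$ with $n>0$ vanish, $q^{-1}=p$, and the coefficients in
\eqref{eq:S} equal $1$. So at $t=1$ the current $S_m$ is the coefficient of $D^m$ in $\cL^{-1}$,
as in \eqref{eq:Sclassical}.

Write $v=1\in\cF$, and write $\langle y\rangle$ for the constant term of $y\in\cF$. A \emph{word}
is a product of modes $T_{j,n}$. A vector $y$ is \emph{null} if $\langle Xy\rangle=0$ for every
word $X$. The \emph{irreducible representation} of highest weight $u$ is the span of the vectors
$Xv$, modulo the null vectors in that span.

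We will use two loci of parameters. The \emph{minimal curve} of $\bb$ is
\begin{equation}\label{eq:curve}
 q=\tau^K,\qquad p=\tau^N,\qquad t=\tau^{-\ell},\qquad u_i=s^{2K\alpha_i},\qquad\text{where }\tau=s^2 .
\end{equation}
The \emph{base point} is its point $s=s_0$, where $(q,p,t,u)=(\omega,\omega^{-1},1,u^\bb)$. Every
$\phi_n$ is regular at the base point, because $K$ is prime to $\ell$. So are the coefficients in
\eqref{eq:S}, because $m<\ell$.

\subsection{Correlation functions}

Put
\[
 \gamma(x)=\frac{(1-qx)(1-tx)}{(1-x)(1-x/p)}=\exp\sum_{n>0}\kappa_nx^n,\qquad
 f(x)=\exp\sum_{n>0}\kappa_n\phi_nx^n .
\]
Since $\gamma(px)=\gamma(1/x)$, normal ordering gives
\begin{equation}\label{eq:wick}
 \prod_{a<b}f(z_b/z_a)\;T_1(z_1)\cdots T_1(z_n)
 =\sum_{i_1,\dots,i_n}\ \prod_{i_a<i_b}\gamma(z_b/z_a)\ \no{\Lambda_{i_1}(z_1)\cdots\Lambda_{i_n}(z_n)}\,,
\end{equation}
expanded in $|z_1|\gg\dots\gg|z_n|$. The vacuum expectation of the right side is the symmetric
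rational function
\begin{equation}\label{eq:F}
 F_n(z_1,\dots,z_n)=\sum_{i_1,\dots,i_n}u_{i_1}\cdots u_{i_n}\prod_{i_a<i_b}\gamma(z_b/z_a).
\end{equation}
We call $(z,q^{-1}z,\dots,q^{1-m}z)$ a \emph{string} of length $m$.

\begin{lem}\label{lem:fusion}
Let the parameters be generic, or generic on the minimal curve. Up to an invertible factor
independent of $u$, the vacuum expectation of any product of currents $T_j$ and $S_m$ is obtained
from some $F_n$ as follows.
\begin{itemize}
\item For each $S_m(z)$, set $m$ of the variables equal to the string starting at $z$.
\item For each $T_j(z)$, take $j$ of the variables $z_1,\dots,z_j$, multiply by
$\prod_{a<j}(1-z_{a+1}/pz_a)$, and set $z_a=p^{a-1}z$.
\end{itemize}
\end{lem}

\begin{proof}
We apply these operations to each term of \eqref{eq:wick}. On a string no factor $\gamma$ has a
pole, since neither $1$ nor $p$ is a nonzero power of $q$. A term with some $i_a<i_{a+1}$ contains
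$\gamma(q^{-1})=0$. The other terms have coefficient $\Gamma_m/\prod_i\Gamma_{m_i}$, where
\[
 \Gamma_m=\prod_{1\le a<b\le m}\gamma(q^{b-a})=\Big(\frac{1-qt}{1-q}\Big)^m\frac{(q;q)_m}{(qt;q)_m}.
\]
This gives \eqref{eq:S}.

In the second operation, a term survives only if it has a pole at each $z_{a+1}=pz_a$. This means
that $i_1<\dots<i_j$. All these terms have the same coefficient. It is a product of residues of
$\gamma$ at $p$ and of values $\gamma(p^k)$ with $2\le k<j$, all of which are finite and nonzero.
\end{proof}

The functions $F_n$ lie in a shuffle algebra. For symmetric rational functions $G$ and $H$, of $m$
and $n$ variables, put
\[
 G*H=\sum_{\substack{I\sqcup J=\{1,\dots,m+n\}\\|I|=m}}G(z_I)H(z_J)\prod_{a\in I,\ b\in J}\gamma(z_b/z_a).
\]
Let $1_n$ be the constant function $1$ of $n$ variables, and define
\[
 E(y)=\sum_{n\ge0}y^n1_n,\qquad E'(y)=\sum_{n\ge0}y^n\prod_{1\le a<b\le n}\theta(z_b/z_a),\qquad
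 \theta(x)=\frac{(1-qx)(1-x/q)}{(1-px)(1-x/p)} .
\]
Then $\sum_nF_n=E(u_1)*\dots*E(u_K)$. We use the following result of Feigin, Hashizume, Hoshino,
Shiraishi and Yanagida.

\begin{thm}[\cite{FHHSY}]\label{thm:FHHSY}
The coefficients of $E$ and $E'$ all commute with one another under $*$. They satisfy the Wronski
relation
\begin{equation}\label{eq:wronski}
 E(y)*E'(\beta py)=E(qy)*E'(\beta y),\qquad \beta=\frac{1-q}{1-p}.
\end{equation}
\end{thm}

To pass to the notation of \cite{FHHSY}, multiply each function of $n$ variables by
$\epsilon_n(z;p)=\prod_{a<b}(z_a-pz_b)(z_a-p^{-1}z_b)/(z_a-z_b)^2$. The kernel $\gamma$ then becomes
$(1-qx)(1-tx)(1-px)/(1-x)^3$, and the coefficients of $E$ and $E'$ become $\epsilon_n(z;p)$ and
$\epsilon_n(z;q)$.

In particular, $F_n$ is symmetric in $u_1,\dots,u_K$. By Lemma \ref{lem:fusion}, so is every vacuum
expectation of the currents $T_j$ and $S_m$.

\subsection{An integral form at the base point}

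Let $A$ be the local ring of the torus of parameters $(q,t,u)$ at the base point. Fix an order on
the modes $T_{j,-n}$ with $1\le j<K$ and $n\ge1$. Let $\sM\subset\cF$ be the $A$-span of the ordered
monomials in these modes, applied to $v$. At the base point $\sM$ does not span $\cF$, so the next
statement needs an argument.

\begin{prop}\label{prop:lattice}
The ordered monomials are an $A$-basis of $\sM$, and $\sM$ is stable under all modes of the $T_j(z)$
and of the $S_m(z)$ with $m<\ell$. The quotient $\sM/(t-1)\sM$ is the polynomial ring in the
$T_{j,-n}$ over $A/(t-1)$. On this ring:
\begin{itemize}
\item $T_j(z)$ acts as multiplication by $e_j(u)+\sum_{n>0}T_{j,-n}z^n$;
\item $S_m(z)$ acts as multiplication by the coefficient of $D^m$ in $\cL^{-1}$;
\item for $n>0$, the operator $T_{j,n}/(t-1)$ preserves $\sM$ and induces a derivation.
\end{itemize}
\end{prop}

\begin{proof}
Fix a degree. In that degree the number of ordered monomials equals the rank of $\cF$. Let
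$\Delta(u)\in A$ be their determinant with respect to a basis of $\cF$.

We first compute $\Delta$ at $t=1$. There the monomials are the images of the monomials of a
polynomial ring, under the ring homomorphism to $\cF$ given by \eqref{eq:miura}. Filtering by the
number of factors, we see that $\Delta|_{t=1}$ is a product of determinants of linear parts of this
homomorphism. The linear part of the coefficient of $z^n$ in \eqref{eq:miura} is
\[
 -\sum_i\lambda_{i,-n}\,u_iD\prod_{j<i}(1-p^nu_jD)\prod_{j>i}(1-u_jD).
\]
Its coefficient of $D^K$ is, up to sign, the relation defining $\cF$. The determinant of the $K$
polynomials in $D$ appearing here is a unit times $\prod_{i<j}(p^nu_i-u_j)$. Indeed, if
$p^nu_i=u_j$ for some $i<j$, all $K$ polynomials have a common nonzero root; the degrees agree; and
the determinant is nonzero for $p=1$. Consequently
\begin{equation}\label{eq:Delta}
 \Delta|_{t=1}\text{ is a unit times a product of factors }p^nu_i-u_j\text{ with }i<j,\ n\ge1 .
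\end{equation}
So the monomials are a basis of $\cF$ over the fraction field of $A$, and the map
$\sM/(t-1)\sM\to\cF/(t-1)\cF$ is injective.

The same computation applies to the right action of the currents on the polynomial ring in the
$\lambda_{i,n}$, $n>0$, modulo the relations given by \eqref{eq:kernel}. For generic parameters this
ring is the graded dual of $\cF$, since $C^{(n)}$ has rank $K-1$ (as it does at $p=1$). So for generic
parameters the functionals $\langle X\,\cdot\,\rangle$ span the graded dual, and $\cF$ has no nonzero
null vectors.

Now let $Y$ be a mode of $T_j$ or of $S_m$. Its matrix entries in the basis of ordered monomials lie
in $\Delta(u)^{-1}A$, with $\Delta$ taken in the degree of the target. As there are no null vectors,
these entries are determined by vacuum expectations. They are therefore symmetric in $u$, and so they
also lie in $\Delta(u')^{-1}A$, where $u'=(u_K,\dots,u_1)$.

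By \eqref{eq:Delta}, $\Delta(u')|_{t=1}$ is a product of factors $p^nu_j-u_i$ with $i<j$ and $n\ge1$.
Since $p$ is a variable, its divisor has no component in common with that of $\Delta(u)|_{t=1}$. Hence
$\Delta(u)$ and $\Delta(u')$ are coprime in the factorial ring $A$, and the entries lie in $A$.

The remaining assertions can be checked in $\cF/(t-1)\cF$. They hold there because each
$\lambda_{i,n}$ with $n>0$ is $(t-1)$ times a derivation.
\end{proof}

\subsection{Null currents on the minimal curve}

The next proposition is where the parabolic degrees of the fixed Higgs bundle enter.

\begin{prop}\label{prop:null}
At the generic point of the minimal curve, all coefficients of $S_m(z)v$ are null for $N<m<\ell$.
\end{prop}

\begin{proof}
Consider the set
\[
 \Gamma=\bigcup_{i=1}^K\big(K\alpha_i+K\Z_{\ge0}\big).
\]
Up to a shift, it is the set of degrees in the $\C[y,z]/(y^K-z^N)$-module attached to the fixed point
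in \cite[\S3.5]{FN}. It lies in one coset of $\Z$, is bounded below, and contains all large elements of
that coset. By \eqref{eq:step} it is stable under adding $N$. Hence it is also a disjoint union of $N$
progressions $g_j+N\Z_{\ge0}$. Put $y_j=s^{2g_j}$. Summing $\tau^{ng}$ over $g\in\Gamma$ in the two
ways gives
\begin{equation}\label{eq:twoways}
 \frac1{1-q^n}\sum_{i=1}^Ku_i^n=\frac1{1-p^n}\sum_{j=1}^Ny_j^n\qquad(n\ge1).
\end{equation}

By Theorem \ref{thm:FHHSY} we may take logarithms with respect to $*$. Write
$\log E(y)=\sum_nP_ny^n$ and $\log E'(\beta y)=\sum_nP_n'y^n$. The relation \eqref{eq:wronski} says
that $(1-q^n)P_n=(1-p^n)P_n'$. With \eqref{eq:twoways} this gives
$P_n\sum_iu_i^n=P_n'\sum_jy_j^n$, and therefore
\begin{equation}\label{eq:levelrank}
 E(u_1)*\dots*E(u_K)=E'(\beta y_1)*\dots*E'(\beta y_N).
\end{equation}
So $F_n$ has a second expression, now with indices in $\{1,\dots,N\}$:
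\[
 F_n=\beta^n\sum_{j_1,\dots,j_n}y_{j_1}\cdots y_{j_n}
 \prod_{j_a<j_b}\gamma(z_b/z_a)\prod_{\substack{a<b\\ j_a=j_b}}\theta(z_b/z_a).
\]

Set $z_1,\dots,z_m$ equal to a string, and keep the other variables generic. No factor has a pole,
because $K\nmid N$. Since $\gamma(q^{-1})=\theta(q^{-1})=0$, a term vanishes unless
$j_1>j_2>\dots>j_m$. For $m>N$ this is impossible. Thus $F_n$ vanishes identically when $m$ of its
variables form a string. By Lemma \ref{lem:fusion}, $\langle XS_m(z)v\rangle=0$ for every word $X$.
\end{proof}

\section{Twisted arcs and minimal models}

\subsection{The representations $\sV_\bb$}\label{sec:Vb}

Take free fields $J_i(z)=K\alpha_i+\sum_{n\ne0}J_{i,n}z^{-n}$ with $\sum_iJ_i=0$ and
\begin{equation}\label{eq:J}
 [J_{i,n},J_{j,-m}]=K\ell\,n\,\delta_{nm}\Big(\delta_{ij}-\frac1K\Big).
\end{equation}
The coefficients of the quantum Miura operator
\begin{equation}\label{eq:qmiura}
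 \no{(Nz\partial_z+J_1(z))\cdots(Nz\partial_z+J_K(z))}
\end{equation}
generate an action of $\cW_K$ on the Fock space, written in the coordinate $\log z$ \cite{FL}. The
central charge is $c=(K-1)\big(1-(K+1)N^2/\ell\big)$, which is that of the $(K,\ell)$ minimal model.

The representation $\sV_\bb$ is the irreducible quotient of the submodule generated by the Fock vacuum.
It has $h-\frac c{24}=\frac K{2\ell}\|\alpha\|^2-\frac{K-1}{24}$. This is the labeling of \cite{FN},
where $\alpha$ is a cyclic shift of $\Lambda_\bfbplaceholder-\frac NK\rho$ and $\Lambda_\bfbplaceholder$
is the dominant weight attached to $\bb$. (The opposite sign convention for the $J_i$ replaces each
representation by its dual.)

We need one fact about $\sV_\bb$, namely its character. The formula of \cite{FKW,Ar}, combined with the
denominator identity for $\widehat{sl}(K)$, gives the following product; see also \cite{FW}. Put
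$n_{ij}=\sum_{i\le k<j}(b_k+1)$. Then
\begin{equation}\label{eq:character}
 \sum_{d\ge0}\dim(\sV_\bb)_d\,x^d
 =\frac{(x^\ell;x^\ell)_\infty^{K-1}}{(x;x)_\infty^{K-1}}
 \prod_{i<j}(x^{n_{ij}};x^\ell)_\infty(x^{\ell-n_{ij}};x^\ell)_\infty
 =\prod_{n\ge1}\frac1{(1-x^n)^{d_n}} .
\end{equation}
The second equality holds because $u_i^\bb/u_j^\bb=\omega^{n_{ij}}$ for $i<j$.

\subsection{The two limits}

Let $\sL_\bb$ be the irreducible representation over $\C(s)$ with the parameters \eqref{eq:curve}. To
take a limit we must choose a lattice in it. At each of the two points we use the lattice generated by
the currents which are regular there.

At $s=s_0$, let $\sL_\bb^{(s_0)}$ be the span of the vectors $Xv$, for all words $X$, over the local
ring of $s_0$.

At $s=1$, put $\hbar=\tau-1$ and $\nabla=(D-1)/\hbar$, and define currents $W_k(z)$ by
\[
 (-\hbar)^{-K}\cL=\sum_{k=0}^KW_k(z)\nabla^{K-k}.
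\]
Over $\C(s)$ the $W_k$ and the $T_j$ have the same span. Let $\sL_\bb^{(1)}$ be the span, over the local
ring of $1$, of all products of modes of the $W_k$ applied to $v$.

\begin{thm}\label{thm:main}
Both lattices are free of finite rank in each degree, and the following hold.
\begin{enumerate}
\item The fiber of $\sL_\bb^{(1)}$ at $s=1$ is the minimal model representation $\sV_\bb$. The $W_k(z)$
act on it as the coefficients of \eqref{eq:qmiura}.
\item The fiber of $\sL_\bb^{(s_0)}$ at $s=s_0$ is $\cO(\cJ_\bb)$, by a graded isomorphism taking $v$ to
$1$. The current $T_j(z)$ acts as multiplication by the coordinate $T_j(z)$ of the arc. For $n>0$, the
operator $T_{j,n}/(t-1)$ acts as a vector field on $\cJ_\bb$.
\item $\cO(\cJ_\bb)$ is the polynomial ring in the $T_{j,-n}$ with $n\ge1$ and $1\le j\le d_n$. The
ordered monomials in these modes, applied to $v$, form a basis of $\sL_\bb$.
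\end{enumerate}
\end{thm}

\begin{proof}
We bound the graded dimension of $\sL_\bb$ from above at $s_0$, and from below at $1$.

\emph{The upper bound.} Restrict Proposition \ref{prop:lattice} to the minimal curve. Since $\sM$
contains $v$ and is stable under all modes, $\sL_\bb^{(s_0)}$ is the image of the restriction of $\sM$.
It is therefore finitely generated in each degree. It is torsion-free over a discrete valuation ring,
hence free. So its fiber $\overline\sL$ has the same graded dimension as $\sL_\bb$.

By Proposition \ref{prop:lattice} again, $\overline\sL$ is the quotient of the polynomial ring in all the
$T_{j,-n}$ by a graded ideal. By Proposition \ref{prop:null}, this ideal contains the coefficients of the
series $S_m(z)$ of \eqref{eq:Sclassical} for $N<m<\ell$. Lemma \ref{lem:equations} then shows that it
contains the ideal of $\cJ_\bb$. With Proposition \ref{prop:generators} we obtain graded surjections
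\begin{equation}\label{eq:chain}
 \C[T_{j,-n}:n\ge1,\ j\le d_n]\twoheadrightarrow\cO(\cJ_\bb)\twoheadrightarrow\overline\sL .
\end{equation}
The ring on the left has Hilbert series \eqref{eq:character}. Hence
$\dim(\sL_\bb)_d\le\dim(\sV_\bb)_d$ for all $d$.

\emph{The lower bound.} Near $s=1$ put $\lambda_{i,n}=\hbar J_{i,n}$. We have
$\kappa_n/\hbar^2\to-K\ell n$ and $C_{ij}^{(n)}\to\frac1K-\delta_{ij}$, so the $J_{i,n}$ satisfy
\eqref{eq:J} in the limit. On the polynomial ring in the $J_{i,-n}$, each factor
\[
 \frac{\Lambda_iD-1}\hbar=\Lambda_i\nabla+\frac{\Lambda_i-1}\hbar
\]
is regular at $s=1$, with limit $Nz\partial_z+J_i(z)$. So the $W_k(z)$ are regular, and they tend to the
coefficients of \eqref{eq:qmiura}.

Fix $d$, and consider the matrix $\langle X'Xv\rangle$, where $X$ and $X'$ run over the products of modes
of the $W_k$ which raise and lower the degree by $d$. Its entries are regular at $s=1$. Its rank over
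$\C(s)$ is $\dim(\sL_\bb)_d$, and its rank at $s=1$ is $\dim(\sV_\bb)_d$. Hence
$\dim(\sL_\bb)_d\ge\dim(\sV_\bb)_d$.

\emph{Conclusion.} The two dimensions are equal, so both maps in \eqref{eq:chain} are isomorphisms. This
proves (2), where the description of the operators comes from Proposition \ref{prop:lattice}. It also
proves (3), by Nakayama's lemma.

For (1), choose a minor of the matrix $\langle X'Xv\rangle$, of size $\dim(\sV_\bb)_d$, which is nonzero at
$s=1$. The corresponding vectors $Xv$ form a basis of $(\sL_\bb)_d$. By Cramer's rule, every other vector
$Xv$ is a combination of them with coefficients regular at $s=1$. So they are a basis of the lattice in
degree $d$. At $s=1$ the same coefficients express the corresponding vectors of $\sV_\bb$. Thus
$Xv\mapsto Xv$ identifies the fiber with $\sV_\bb$, compatibly with the currents.
\end{proof}

\subsection{Rigidity}

So far the minimal curve was given in advance. We now recover it from the base point $x_\bb$ and the first
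of the equations $S_m=0$.

\begin{thm}\label{thm:rigid}
Let $(q,t,u)$ be a formal curve of parameters through the base point, along which $t$ is not identically
$1$. The coefficients of $S_{N+1}(z)v$ are null at its generic point if and only if it lies in the minimal
curve of $\bb$.
\end{thm}

\begin{proof}
Proposition \ref{prop:null} gives one direction. Suppose conversely that $S_{N+1}(z)v$ is null. By
\eqref{eq:wick}, $F_m$ then vanishes whenever $N+1$ of its variables form a string.

The computation in Lemma \ref{lem:fusion} and the $q$-binomial theorem show that the value of $F_m$ on a
string of length $m$ is $g_m\,(q;q)_m/(qt;q)_m$, where
\[
 G(y)=\sum_{m\ge0}g_my^m=\prod_{i=1}^K\frac{(qtu_iy;q)_\infty}{(u_iy;q)_\infty}.
\]
For $m<\ell$ this specialization meets no poles along our curve. For $m=\ell$ it meets none after we
multiply by the factor $1-qtz_1/z_\ell$, which becomes $1-tq^\ell$. We conclude that
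\begin{equation}\label{eq:gvanish}
 g_{N+1}=\dots=g_{\ell-1}=0,\qquad (1-q^\ell)g_\ell=0 .
\end{equation}
Each of the expressions in \eqref{eq:gvanish} is regular at the base point.

The functional equation $G(y)\prod_i(1-u_iy)=G(qy)\prod_i(1-qtu_iy)$ gives
\[
 \sum_{k=0}^K(-1)^ke_k(u)\,(1-q^\ell t^k)\,g_{\ell-k}=0 .
\]
By \eqref{eq:gvanish} only the term $k=K$ remains, so $(1-q^\ell t^K)g_N=0$.

At $t=1$ we have $\sum_{m<\ell}g_my^m\equiv\prod_i(1-u_iy)^{-1}$ modulo $y^\ell$. So at the base point $g_N$
is the leading coefficient of the polynomial $(1-\epsilon y^\ell)/\prod_i(1-u^\bb_iy)$, and is nonzero.
Therefore $q^\ell t^K=1$. Near $(\omega,1)$ this is the smooth curve $q=\tau^K$, $t=\tau^{-\ell}$.

It remains to show that $u$ is determined by $(q,t)$. At $t=1$, the $K-1$ equations
$g_{N+1}=\dots=g_{\ell-1}=0$ say that $\prod_i(1-u_iy)$ divides a polynomial $1-ay^\ell$. They imply that
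$u_i^\ell=a$ for every $i$, and hence that $a^K=1$. So they cut out a reduced point at $u^\bb$ in the
$(K-1)$-dimensional torus of highest weights. By the implicit function theorem they have a unique formal
solution $u(q,t)$ through $u^\bb$. The minimal curve is such a solution, by Proposition \ref{prop:null}.
\end{proof}

\begin{rem}
The operator $\cN$ in Lemma \ref{lem:equations} has order $N$. Passing from $\cL$ to $\cN$ is the
combinatorial Gale transform $\cX_{K,N}\simeq\cX_{N,K}$ of \cite{MOST,Kr}. The identity \eqref{eq:levelrank}
plays the same role along the whole minimal curve: it exchanges $(K,p)$ with $(N,q)$, and the currents $T_j$
with the currents $S_m$. Its counterpart at $s=1$ is the level-rank duality between the $(K,\ell)$ model of
$\cW_K$ and the $(N,\ell)$ model of $\cW_N$.
\end{rem}

\section{The case of $\cM_{2,3}$}

Here $\ell=5$, and $\cX_{2,3}$ is the space of pentagons in $\PP^1$ with distinct neighboring vertices. In
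the coordinates $a_k=a_{1,k}$ it is the surface $a_{k-2}a_{k+2}=1+a_k$, $k\in\Z/5$. A twisted arc is a
single power series $T(z)=\sum_{n\ge0}T_{-n}z^n$ satisfying
\begin{equation}\label{eq:LY}
 T(\omega^{-2}z)\,T(\omega^2z)=1+T(z).
\end{equation}
The constant term gives $T_0^2=1+T_0$, so there are two fixed points. For $n\ge1$, the coefficient of $z^n$
has the form
\[
 \Big(2T_0\cos\frac{4\pi n}5-1\Big)T_{-n}=\text{a polynomial in }T_{-1},\dots,T_{-(n-1)}.
\]
The coefficient $T_{-n}$ is a free coordinate exactly when the bracket vanishes. We find:
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|c|c|c}
 \bb&T_0&\text{free coordinates}&\text{Hilbert series}&-24E_\bb&\mu\\ \hline
 (0,3)&\frac{1+\sqrt5}2&n\equiv\pm2\bmod5&
 1/\big((x^2;x^5)_\infty(x^3;x^5)_\infty\big)&-\frac{22}5&\frac9{20}\\
 (1,2)&\frac{1-\sqrt5}2&n\equiv\pm1\bmod5&
 1/\big((x;x^5)_\infty(x^4;x^5)_\infty\big)&\frac25&\frac1{20}
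\end{array}
\]
These are the Rogers--Ramanujan products and the two effective central charges of the $(2,5)$ Virasoro
minimal model.

Theorem \ref{thm:main} says that the two families of solutions of \eqref{eq:LY} deform, along the curve
$q=\tau^2$, $t=\tau^{-5}$, to the two irreducible representations of that model. For generic $\tau$, the
deformed vacuum representation has a basis of ordered monomials in the $T_{-n}$ with $n\equiv\pm2$, and the
other representation has one with $n\equiv\pm1$.

The first relation can be followed by hand. In $\cF$ we have $T_{-1}v=(u_2-pu_1)\lambda_{2,-1}$. For
$\bb=(0,3)$ this vanishes along the whole minimal curve, since $u_2/u_1=\tau^3=p$. At $s=1$ the vanishing
becomes $L_{-1}v=0$, the translation invariance of the vacuum. At $s=s_0$ it says that every twisted arc
through the regular pentagon has zero initial velocity.

\begin{thebibliography}{FFJMM}

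\bibitem[AD]{AD} T.~Arakawa and X.~Dai, \emph{Classical freeness of affine vertex algebras of
$\mathfrak{sl}_2$ at boundary admissible levels}, arXiv:2609.33348.

\bibitem[AKOS]{AKOS} H.~Awata, H.~Kubo, S.~Odake and J.~Shiraishi, \emph{Quantum $W_N$ algebras and
Macdonald polynomials}, Comm. Math. Phys. 179 (1996).

\bibitem[Ar]{Ar} T.~Arakawa, \emph{Representation theory of $W$-algebras}, Invent. Math. 169 (2007).

\bibitem[AY]{AY} T.~Arakawa and W.~Yan, \emph{Polynomial twisted periods and affine vertex algebras},
arXiv:2611.20659.

\bibitem[BB]{BB} O.~Biquard and P.~Boalch, \emph{Wild non-abelian Hodge theory on curves}, Compos. Math.
140 (2004).

\bibitem[BP]{BP} P.~Bouwknegt and K.~Pilch, \emph{The deformed Virasoro algebra at roots of unity}, Comm.
Math. Phys. 196 (1998).

\bibitem[DGNPY]{DGNPY} M.~Dedushenko, S.~Gukov, H.~Nakajima, D.~Pei and K.~Ye, \emph{3d TQFTs from
Argyres--Douglas theories}, J. Phys. A 53 (2020).

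\bibitem[FF]{FF} B.~Feigin and E.~Frenkel, \emph{Quantum $W$-algebras and elliptic algebras}, Comm. Math.
Phys. 178 (1996).

\bibitem[FFJMM]{FFJMM} B.~Feigin, E.~Feigin, M.~Jimbo, T.~Miwa and E.~Mukhin, \emph{Quantum continuous
$\mathfrak{gl}_\infty$: tensor products of Fock modules and $W_n$-characters}, Kyoto J. Math. 51 (2011).

\bibitem[FHHSY]{FHHSY} B.~Feigin, K.~Hashizume, A.~Hoshino, J.~Shiraishi and S.~Yanagida, \emph{A commutative
algebra on degenerate $\C\PP^1$ and Macdonald polynomials}, J. Math. Phys. 50 (2009).

\bibitem[FKW]{FKW} E.~Frenkel, V.~Kac and M.~Wakimoto, \emph{Characters and fusion rules for $W$-algebras via
quantized Drinfeld--Sokolov reduction}, Comm. Math. Phys. 147 (1992).

\bibitem[FL]{FL} V.~Fateev and S.~Lukyanov, \emph{The models of two-dimensional conformal quantum field theory
with $Z_n$ symmetry}, Int. J. Mod. Phys. A 3 (1988).

\bibitem[FN]{FN} L.~Fredrickson and A.~Neitzke, \emph{From $S^1$-fixed points to $\cW$-algebra
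representations}, arXiv:1709.06142.

\bibitem[FPYY]{FPYY} L.~Fredrickson, D.~Pei, W.~Yan and K.~Ye, \emph{Argyres--Douglas theories, chiral algebras
and wild Hitchin characters}, JHEP 01 (2018) 150.

\bibitem[FR]{FR} E.~Frenkel and N.~Reshetikhin, \emph{Quantum affine algebras and deformations of the Virasoro
and $W$-algebras}, Comm. Math. Phys. 178 (1996).

\bibitem[FW]{FW} O.~Foda and T.~Welsh, \emph{Cylindric partitions, $W_r$ characters and the
Andrews--Gordon--Bressoud identities}, J. Phys. A 49 (2016).

\bibitem[HM]{HM} K.~Harada and Y.~Matsuo, \emph{Plane partition realization of (web of) $W$-algebra minimal
models}, JHEP 02 (2019) 050.

\bibitem[Kr]{Kr} I.~Krichever, \emph{Commuting difference operators and the combinatorial Gale transform},
Funct. Anal. Appl. 49 (2015).

\bibitem[Mo]{Mo} T.~Mochizuki, \emph{Wild harmonic bundles and wild pure twistor $D$-modules}, Ast\'erisque 340
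(2011).

\bibitem[MOST]{MOST} S.~Morier-Genoud, V.~Ovsienko, R.~Schwartz and S.~Tabachnikov, \emph{Linear difference
equations, frieze patterns, and the combinatorial Gale transform}, Forum Math. Sigma 2 (2014).

\bibitem[NY]{NY} A.~Neitzke and F.~Yan, \emph{Line defect Schur indices, Verlinde algebras and $U(1)_r$ fixed
points}, JHEP 11 (2017) 035.

\bibitem[Si]{Si} Y.~Sibuya, \emph{Global theory of a second order linear ordinary differential equation with a
polynomial coefficient}, North-Holland, 1975.

\bibitem[SKAO]{SKAO} J.~Shiraishi, H.~Kubo, H.~Awata and S.~Odake, \emph{A quantum deformation of the Virasoro
algebra and the Macdonald symmetric functions}, Lett. Math. Phys. 38 (1996).

\bibitem[STWZ]{STWZ} V.~Shende, D.~Treumann, H.~Williams and E.~Zaslow, \emph{Cluster varieties from Legendrian
knots}, Duke Math. J. 168 (2019).

\bibitem[SXY]{SXY} P.~Shan, D.~Xie and W.~Yan, \emph{Mirror symmetry for circle compactified 4d $\cN=2$ SCFTs},
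arXiv:2306.15214.

\bibitem[vEH]{vEH} J.~van Ekeren and R.~Heluani, \emph{Chiral homology of elliptic curves and the Zhu algebra},
Comm. Math. Phys. 386 (2021).

\end{thebibliography}

\end{document}
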